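\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\EP}{\mathsf{N}}

\begin{document}

\title{A Simple Proof of the Secrecy Capacity Region of the Broadcast
Channel with an Eavesdropper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we revisit the problem of sending two private messages to two
receivers while keeping both from an external eavesdropper. Bagherikaram,
Motahari and Khandani, and independently Ekrem and Ulukus, found the secrecy
capacity region for degraded channels and for Gaussian channels. The earlier
Gaussian converses rely on Costa's strengthened entropy power inequality, or
on differential identities for the mean-square error or the Fisher
information. We show that one application of the classical entropy power
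inequality is enough. Given the eavesdropper's signal, the weaker receiver
still observes a scaled copy of the stronger receiver's signal plus
independent Gaussian noise, whatever the code. Bergmans' converse for the
ordinary broadcast channel therefore applies under this conditioning. We also
include short proofs of achievability and of the discrete converse, so that
both capacity theorems are proved in full.
\end{abstract}

\section{Introduction}
The information theoretic study of secrecy goes back to Shannon
\cite{shannon}. Wyner \cite{wyner} showed that channel noise can replace a
secret key when the eavesdropper has the worse channel. Leung-Yan-Cheong and
Hellman \cite{lh} solved the Gaussian version of his problem, and Csisz\'ar
and K\"orner \cite{ck} removed the degradedness assumption.

The Broadcast Channel with an Eavesdropper (BCE) has two legitimate
receivers, each with its own message. Its secrecy capacity region in the
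degraded case was found by Bagherikaram, Motahari and Khandani \cite{bmk} and
by Ekrem and Ulukus \cite{eu1}. The Gaussian case, where the difficulty lies
in the converse, has been treated in three ways. In \cite{bmk}, the discrete
converse is proved with the Csisz\'ar sum identity and is then evaluated with
both the classical entropy power inequality (EPI) and Costa's EPI
\cite{costa}. In \cite{eu2}, Ekrem and Ulukus start from the single-letter
region and the Gaussian wire-tap bound of \cite{lh}. They write mutual
information as an integral of the minimum mean-square error (MMSE) and apply
a single-crossing property of the MMSE; they also give a parallel proof by
Fisher information. In \cite{llps}, Liu, Liu, Poor and Shamai treat vector
channels through a matrix form of Costa's EPI. Both \cite[Sec.~V]{bmk} and
\cite[Sec.~4.1]{eu2} regard the classical EPI as insufficient for the
problem.

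In this paper, we prove the Gaussian theorem \cite[Theorem~3]{bmk} with the
classical EPI as the only tool beyond the basic properties of entropy. The
idea is to keep the eavesdropper's signal in the conditioning of every
entropy. The converse then works directly on blocks, and needs no
single-letterization, no derivative in the noise level and no earlier secrecy
theorem. The discrete theorem \cite[Theorem~2]{bmk} takes only a few more
lines, and we prove it as well. The Marton-type inner bound and the fading
application in \cite{bmk} are neither used nor reproved here.

Several ingredients are borrowed. The outline of the Gaussian converse is
that of Bergmans \cite{bergmans}. The expression of the rates as mutual
informations conditioned on the eavesdropper appears in \cite{eu2}, and our
discrete converse is a variant of those in \cite{bmk,eu1}. The code is the
secret superposition code of \cite{bmk,eu1}, which combines Cover's scheme
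\cite{cover} with Wyner's randomization, and its leakage is bounded by Wyner's
argument. The closest precedent we know for the main step is the work of
Watanabe and Oohama \cite{wo} on secret key agreement, where the EPI is also
conditioned on an eavesdropper's observation. Their sources are jointly
Gaussian, whereas our channel input is arbitrary. Our contribution is to
observe that the classical Brownian bridge decomposition, which involves only
the noises, makes this conditioning available for every code and settles the
converse.

Section II gives the model and states the EPI. Section III presents the
achievable rates. Sections IV and V give the capacity regions of the degraded
and Gaussian channels, and Section VI concludes. The proofs are in the
appendices.

\section{Preliminaries}
We write $X^{n}=(X_{1},\ldots,X_{n})$,
$\widetilde{X}^{i}=(X_{i},\ldots,X_{n})$, $[x]^{+}=\max\{x,0\}$ and
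$C(x)=\frac12\log(1+x)$. Logarithms are to base $2$.

A BCE is a memoryless channel $P(y_{1},y_{2},z|x)$, used without feedback.
Receiver $j$ observes $Y_{j}^{n}$ and the eavesdropper observes $Z^{n}$. The
messages $W_{1},W_{2}$ are independent, and $W_{j}$ is uniform on
$\lceil 2^{nR_{j}}\rceil$ values. A code consists of a stochastic encoder
from $W=(W_{1},W_{2})$ to $X^{n}$ and a decoder for $W_{j}$ at Receiver $j$.
The probability that at least one decoder errs is denoted by $P_{e}^{(n)}$.

\begin{defi}\label{d1}
A pair $(R_{1},R_{2})$ of non-negative rates is achievable if, for every
$\epsilon>0$ and all large $n$, some code satisfies
\begin{equation}\label{def}
P_{e}^{(n)}\leq\epsilon,\qquad I(W;Z^{n})\leq n\epsilon .
\end{equation}
The secrecy capacity region is the closure of the set of achievable pairs.
\end{defi}
Since $I(W_{j};Z^{n})\leq I(W;Z^{n})$, this is equivalent to the three
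equivocation requirements of \cite{bmk}.

\begin{defi}
A BCE is degraded if $X\rightarrow Y_{1}\rightarrow Y_{2}\rightarrow Z$ is a
Markov chain.
\end{defi}
The leakage and the two individual error probabilities depend only on the
three marginal channels, and $P_{e}^{(n)}$ lies between the maximum and the
sum of those error probabilities. Our results therefore cover stochastically
degraded channels too.

For a random $n$-vector $A^{n}$, the conditional entropy power is
\[
\EP(A^{n}|T)=\frac{1}{2\pi e}\,2^{\frac{2}{n}h(A^{n}|T)} .
\]
We use the following textbook form of Shannon's EPI
\cite{stam,blachman}, \cite[Ch.~2]{egk}.

\begin{lem}[Classical EPI]\label{epi}
Let $A^{n}$ have finite second moments and a conditional density given $T$,
with $h(A^{n}|T)$ finite. Let $G^{n}$ be i.i.d.\ $\mathcal{N}(0,v)$,
$v\geq0$, and independent of $(A^{n},T)$. Then
\[
\EP(A^{n}+G^{n}|T)\geq \EP(A^{n}|T)+v .
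\]
\end{lem}
This is the unconditional EPI for each value of $T$, averaged by Jensen's
inequality for the convex function $x\mapsto\log(2^{x}+2\pi e v)$.

\section{Achievable Rates for the Degraded BCE}
In this section, we state one coding theorem for both channel models.

\begin{thm}\label{th1}
Consider a degraded BCE and a distribution $P(u)P(x|u)P(y_{1},y_{2},z|x)$.
Suppose either that all alphabets are finite, or that the channel is the
Gaussian channel of Section V and $(U,X)$ is jointly Gaussian with
$E[X^{2}]<P$. Then the secrecy capacity region contains every non-negative
pair with
\begin{align}
R_{1}&\leq I(X;Y_{1}|U)-I(X;Z|U),\label{r1}\\
R_{2}&\leq I(U;Y_{2})-I(U;Z).\label{r2}
\end{align}
\end{thm}
The proof is in Appendix \ref{app1}.

\section{The Capacity Region of the Degraded BCE}
In this section, the alphabets are finite. Let $\mathcal{R}$ be the set of
non-negative pairs that satisfy (\ref{r1}) and (\ref{r2}) for some
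$P(u)P(x|u)$ with $U$ finite.

\begin{thm}[\cite{bmk,eu1}]\label{th2}
The set $\mathcal{R}$ is convex, and its closure is the secrecy capacity
region of the degraded BCE.
\end{thm}
The proof is in Appendix \ref{app2}.

\section{Capacity Region of the Gaussian BCE}
In this section, the three outputs are the input plus white Gaussian noise of
variances $0<\sigma_{1}^{2}\leq\sigma_{2}^{2}\leq\sigma_{3}^{2}$. As only the
marginal channels matter, we take
\begin{equation}\label{model}
Y_{1}^{n}=X^{n}+N_{1}^{n},\qquad Y_{2}^{n}=Y_{1}^{n}+N_{2}^{n},\qquad
Z^{n}=Y_{2}^{n}+N_{3}^{n}.
\end{equation}
Here $N_{1}^{n},N_{2}^{n},N_{3}^{n}$ are independent of each other and of
$(W,X^{n})$. Their entries are i.i.d.\ centered Gaussians of variances
$\sigma_{1}^{2}$, $\sigma_{2}^{2}-\sigma_{1}^{2}$ and
$\sigma_{3}^{2}-\sigma_{2}^{2}$, respectively. The power constraint is
$E\|X^{n}\|^{2}\leq nP$, where $P>0$. The codes we construct satisfy
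$\|x^{n}\|^{2}\leq nP$ for every codeword, so the result holds under that
convention as well.

\begin{thm}[\cite{bmk,eu2}]\label{th3}
The secrecy capacity region of the Gaussian BCE consists of the non-negative
pairs for which some $\alpha\in[0,1]$ gives
\begin{align}
R_{1}&\leq C\left(\frac{\alpha P}{\sigma_{1}^{2}}\right)
-C\left(\frac{\alpha P}{\sigma_{3}^{2}}\right),\label{g1}\\
R_{2}&\leq C\left(\frac{(1-\alpha)P}{\alpha P+\sigma_{2}^{2}}\right)
-C\left(\frac{(1-\alpha)P}{\alpha P+\sigma_{3}^{2}}\right).\label{g2}
\end{align}
\end{thm}
The proof is in Appendix \ref{app3}. Its converse rests on the identity
\begin{equation}\label{bridge}
Y_{2}^{n}=\lambda Y_{1}^{n}+(1-\lambda)Z^{n}+G^{n},\qquad
\lambda=\frac{\sigma_{3}^{2}-\sigma_{2}^{2}}{\sigma_{3}^{2}-\sigma_{1}^{2}},
\end{equation}
in which $G^{n}$ turns out to be white Gaussian noise independent of
$(W,Y_{1}^{n},Z^{n})$. Once $Z^{n}$ is given, the middle term is a known
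shift, and the EPI can be applied to the other two.

\begin{rem}
This does not conflict with the calculation in \cite[Sec.~4.1]{eu2}. There
the EPI is applied with $Z$ as the sum and only the auxiliary variable in the
conditioning, and the resulting bound points the wrong way.
\end{rem}

\begin{rem}
The same step explains why Costa's EPI appeared in \cite{bmk}. Let
$\sigma_{2}^{2}<\sigma_{3}^{2}$. By the chain rule,
$\EP(Y_{j}^{n}|W_{2},Z^{n})=(\sigma_{3}^{2}-\sigma_{j}^{2})
\EP(Y_{j}^{n}|W_{2})/\EP(Z^{n}|W_{2})$. Substituting this into step $(b)$ of
(\ref{key}) below gives
\[
\EP(Y_{2}^{n}|W_{2})\geq\lambda\,\EP(Y_{1}^{n}|W_{2})
+(1-\lambda)\,\EP(Z^{n}|W_{2}),
\]
which is the instance of Costa's inequality used there. It is thus a
by-product of our argument. Courtade \cite{courtade} obtains Costa's
inequality by a related rearrangement, starting from a strengthened EPI.
\end{rem}

\section{Conclusion}
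We gave short proofs of the secrecy capacity regions of the degraded and the
Gaussian BCE. In both converses, the eavesdropper's signal is kept in the
conditioning and the argument for the ordinary broadcast channel is then
followed. For the Gaussian channel, this leaves a linear identity among the
noises and one use of the classical EPI.

\appendices

\section{Proof of Theorem \ref{th1}}\label{app1}
The capacity region is closed, so we may assume that each $R_{j}$ is zero or
strictly below its bound. Fix $\delta>0$ and put
\[
r_{1}=[I(X;Z|U)-\delta]^{+},\qquad r_{2}=[I(U;Z)-\delta]^{+}.
\]
Write $r\prec I$ to mean that $r=0$ or $r<I$. Then
\begin{align}
R_{2}+r_{2}&\prec I(U;Y_{2})\leq I(U;Y_{1}),&
R_{1}+r_{1}&\prec I(X;Y_{1}|U),\label{c1}\\
r_{2}&\prec I(U;Z),& r_{1}&\prec I(X;Z|U).\label{c2}
\end{align}

1) \textit{Codebook Generation}: Let $m_{j}=(w_{j},k_{j})$, where the dummy
index $k_{j}$ takes $\lceil2^{nr_{j}}\rceil$ values. Draw independent words
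$u^{n}(m_{2})$ from $\prod_{i}P(u_{i})$. Given these, draw independent words
$x^{n}(m_{2},m_{1})$ from $\prod_{i}P(x_{i}|u_{i}(m_{2}))$. Call the random
codebook $\mathcal{C}$.

2) \textit{Encoding}: The encoder picks $K=(K_{1},K_{2})$ uniformly and sends
the word indexed by $W$ and $K$.

3) \textit{Decoding}: An observer of $B\in\{Y_{1},Y_{2},Z\}$ first seeks the
unique candidate $m_{2}$, and then the unique candidate $m_{1}$, such that
\[
\frac{P(b^{n}|u^{n}(m_{2}))}{P(b^{n})}>2^{n(I(U;B)-\gamma)},\qquad
\frac{P(b^{n}|x^{n}(m_{2},m_{1}))}{P(b^{n}|u^{n}(m_{2}))}
>2^{n(I(X;B|U)-\gamma)}.
\]
Here $\gamma>0$ is small, and the probabilities or densities are products of
the single-letter ones. A stage with only one candidate simply outputs it.
Receiver $2$ runs the first stage and Receiver $1$ runs both. For the
analysis, we also let an observer of $(W,Z^{n})$ run both stages, with only
the dummy indices unknown.

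4) \textit{Error Probability Analysis}: We average over $\mathcal{C}$. The
true words pass the tests with probability tending to one, by the law of large
numbers. A wrong word $u^{n}$ is independent of $B^{n}$. A wrong word $x^{n}$
with the correct $m_{2}$ is conditionally independent of $B^{n}$ given the
true $u^{n}$. In each case the tested ratio has mean at most one, so by
Markov's inequality the word passes with probability at most the reciprocal
of the threshold. For small enough $\gamma$, the union bound and (\ref{c1})
give $P_{e}^{(n)}\rightarrow0$. Likewise, (\ref{c2}) shows that $K$ is
recovered from $(W,Z^{n},\mathcal{C})$ with vanishing error probability.

5) \textit{Equivocation Calculation}: We have
\begin{align*}
I(W;Z^{n}|\mathcal{C})
&=I(W,K;Z^{n}|\mathcal{C})-H(K)+H(K|W,Z^{n},\mathcal{C})\\
&\stackrel{(a)}{\leq}nI(X;Z)-n(r_{1}+r_{2})+o(n)\\
&\stackrel{(b)}{\leq}2n\delta+o(n).
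\end{align*}
Step $(a)$ uses the chain $(W,K,\mathcal{C})\rightarrow X^{n}\rightarrow
Z^{n}$, the fact that $X^{n}$ is i.i.d.\ when averaged over $\mathcal{C}$,
and Fano's inequality for $K$. Step $(b)$ uses $I(X;Z)=I(U;Z)+I(X;Z|U)$.

Let $F$ be the indicator of $\|X^{n}\|^{2}>nP$ in the Gaussian case, and let
$F=0$ otherwise. Since $E[X^{2}]<P$ in the Gaussian case,
$\Pr(F=1)\rightarrow0$. Hence, for all large $n$, some fixed codebook has
\[
P_{e}^{(n)}+\Pr(F=1)+\tfrac1n I(W;Z^{n})\leq3\delta .
\]
Let the encoder send the zero word whenever $F=1$. This adds at most
$\Pr(F=1)$ to the error probability. It adds at most one bit to the leakage,
because the eavesdropper's new output can be simulated from $(Z^{n},F)$. As
$\delta$ is arbitrary, (\ref{def}) follows. \hfill$\blacksquare$

\section{Proof of Theorem \ref{th2}}\label{app2}
By degradedness, the right sides of (\ref{r1}) and (\ref{r2}) equal
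$I(X;Y_{1}|U,Z)$ and $I(U;Y_{2}|Z)$. Mix several input distributions with a
time sharing variable $Q$, and take $(Q,U)$ as the new auxiliary variable.
The first quantity becomes the average of its values. The second becomes
$I(Q,U;Y_{2}|Z)\geq I(U;Y_{2}|Q,Z)$, which is at least the average of its
values. Thus $\mathcal{R}$ is convex.

\textit{Achievability}: This is Theorem \ref{th1}.

\textit{Converse}: Given an achievable pair and $\epsilon>0$, take the code
from Lemma \ref{fano} in Appendix \ref{app4}. Put
$U_{i}=(W_{2},Y_{1}^{i-1},Y_{2}^{i-1},Z^{i-1},\widetilde{Z}^{i+1})$. As the
channel is memoryless,
\begin{equation}\label{mc}
(U_{i},X^{n})\rightarrow X_{i}\rightarrow Y_{1i}\rightarrow Y_{2i}
\rightarrow Z_{i}
\end{equation}
is a Markov chain. The chain rule gives
\begin{align*}
n(R_{1}-\epsilon)&\leq I(X^{n};Y_{1}^{n},Y_{2}^{n}|W_{2},Z^{n})
=\sum_{i=1}^{n}I(X^{n};Y_{1i},Y_{2i}|U_{i},Z_{i})
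\stackrel{(a)}{=}\sum_{i=1}^{n}I(X_{i};Y_{1i}|U_{i},Z_{i}),\\
n(R_{2}-\epsilon)&\leq\sum_{i=1}^{n}I(W_{2};Y_{2i}|Y_{2}^{i-1},Z^{n})
\stackrel{(b)}{\leq}\sum_{i=1}^{n}I(U_{i};Y_{2i}|Z_{i}),
\end{align*}
where $(a)$ uses (\ref{mc}), and $(b)$ holds because $U_{i}$ contains
$W_{2}$ and all the conditioning variables other than $Z_{i}$. By convexity,
$([R_{1}-\epsilon]^{+},[R_{2}-\epsilon]^{+})\in\mathcal{R}$. Now let
$\epsilon\rightarrow0$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{th3}}\label{app3}
\textit{Achievability}: For $0<P'<P$, let
$U\sim\mathcal{N}(0,(1-\alpha)P')$ and $X-U\sim\mathcal{N}(0,\alpha P')$ be
independent. Then (\ref{r1}) and (\ref{r2}) are (\ref{g1}) and (\ref{g2})
with $P'$ in place of $P$. Apply Theorem \ref{th1} and let
$P'\rightarrow P$.

\textit{Converse}: Assume first that $\sigma_{2}^{2}<\sigma_{3}^{2}$. Given
an achievable pair and $\epsilon>0$, take the code from Lemma \ref{fano}. For
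$j=1,2$, let
\[
v_{j}(a)=\frac{(a+\sigma_{j}^{2})(\sigma_{3}^{2}-\sigma_{j}^{2})}
{a+\sigma_{3}^{2}} .
\]
This is the variance of $Y_{j}$ given $Z$ when the input is
$\mathcal{N}(0,a)$.

1) \textit{Choice of $\alpha$}: For $j=1,2$,
\begin{equation}\label{range}
v_{j}(0)=\EP(Y_{j}^{n}|X^{n},W_{2},Z^{n})\leq\EP(Y_{j}^{n}|W_{2},Z^{n})
\leq\EP(Y_{j}^{n}|Z^{n})\leq v_{j}(P).
\end{equation}
The equality holds because only the noises remain once $X^{n}$ is known. The
next two steps hold because conditioning reduces entropy. For the last, put
$c=(P+\sigma_{j}^{2})/(P+\sigma_{3}^{2})$. Then
$h(Y_{j}^{n}|Z^{n})\leq h(Y_{j}^{n}-cZ^{n})$ and
\[
\tfrac1nE\|Y_{j}^{n}-cZ^{n}\|^{2}
\leq(1-c)^{2}(P+\sigma_{j}^{2})+c^{2}(\sigma_{3}^{2}-\sigma_{j}^{2})
=v_{j}(P),
\]
and white Gaussian vectors maximize entropy for a given power. In particular,
all the entropies in (\ref{range}) are finite. Since $v_{1}$ is continuous,
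there is an $\alpha\in[0,1]$ with
\begin{equation}\label{alpha}
\EP(Y_{1}^{n}|W_{2},Z^{n})=v_{1}(\alpha P).
\end{equation}

2) \textit{Application of the EPI}: By (\ref{model}), the identity
(\ref{bridge}) holds with $G^{n}=\lambda N_{2}^{n}-(1-\lambda)N_{3}^{n}$. The
entries of $G^{n}$ have variance $\lambda(\sigma_{2}^{2}-\sigma_{1}^{2})$,
and
\[
E[G_{i}(N_{2i}+N_{3i})]=\lambda(\sigma_{2}^{2}-\sigma_{1}^{2})
-(1-\lambda)(\sigma_{3}^{2}-\sigma_{2}^{2})=0 .
\]
So the jointly Gaussian vectors $G^{n}$ and
$Z^{n}-Y_{1}^{n}=N_{2}^{n}+N_{3}^{n}$ are independent. This pair of vectors
is also independent of $(W,Y_{1}^{n})$. Hence $G^{n}$ is independent of
$(W,Y_{1}^{n},Z^{n})$, and
\begin{equation}\label{key}
\begin{aligned}
\EP(Y_{2}^{n}|W_{2},Z^{n})
&\stackrel{(a)}{=}\EP(\lambda Y_{1}^{n}+G^{n}|W_{2},Z^{n})\\
&\stackrel{(b)}{\geq}\lambda^{2}\EP(Y_{1}^{n}|W_{2},Z^{n})
+\lambda(\sigma_{2}^{2}-\sigma_{1}^{2})\\
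&\stackrel{(c)}{=}v_{2}(\alpha P).
\end{aligned}
\end{equation}
Step $(a)$ removes the known shift $(1-\lambda)Z^{n}$, and $(b)$ is Lemma
\ref{epi}. Step $(c)$ uses (\ref{alpha}) and the identity
$v_{2}(a)=\lambda^{2}v_{1}(a)+\lambda(\sigma_{2}^{2}-\sigma_{1}^{2})$. The
latter follows by direct substitution, or by taking variances given $Z$ in
(\ref{bridge}) with a Gaussian input.

3) \textit{Bounds on the Rates}: Lemma \ref{fano} and
(\ref{range})--(\ref{key}) give
\begin{align*}
R_{1}-\epsilon&\leq\frac12\log
\frac{\EP(Y_{1}^{n}|W_{2},Z^{n})}{\EP(Y_{1}^{n}|X^{n},W_{2},Z^{n})}
=\frac12\log\frac{v_{1}(\alpha P)}{v_{1}(0)},\\
R_{2}-\epsilon&\leq\frac12\log
\frac{\EP(Y_{2}^{n}|Z^{n})}{\EP(Y_{2}^{n}|W_{2},Z^{n})}
\leq\frac12\log\frac{v_{2}(P)}{v_{2}(\alpha P)}.
\end{align*}
The right sides are exactly those of (\ref{g1}) and (\ref{g2}). Let
$\epsilon\rightarrow0$ along a sequence on which $\alpha$ converges. This
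places the pair in the stated region, which is closed.

Finally, suppose that $\sigma_{2}^{2}=\sigma_{3}^{2}$. An achievable pair
stays achievable if noise of variance $\eta>0$ is added at the eavesdropper.
Apply the case just proved, and let $\eta\rightarrow0$ along a sequence on
which $\alpha$ converges. \hfill$\blacksquare$

\section{A Complementary Lemma for the Converse Proofs}\label{app4}
\begin{lem}\label{fano}
If $(R_{1},R_{2})$ is achievable, then for every $\epsilon>0$ there is a code
of some length $n$ with
\[
n(R_{1}-\epsilon)\leq I(X^{n};Y_{1}^{n}|W_{2},Z^{n}),\qquad
n(R_{2}-\epsilon)\leq I(W_{2};Y_{2}^{n}|Z^{n}).
\]
\end{lem}
\begin{IEEEproof}
The messages are independent and uniform, so
\begin{align*}
nR_{1}&\leq H(W_{1}|W_{2})=I(W_{1};Z^{n}|W_{2})
+I(W_{1};Y_{1}^{n}|W_{2},Z^{n})+H(W_{1}|W_{2},Y_{1}^{n},Z^{n}),\\
nR_{2}&\leq H(W_{2})=I(W_{2};Z^{n})+I(W_{2};Y_{2}^{n}|Z^{n})
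+H(W_{2}|Y_{2}^{n},Z^{n}).
\end{align*}
In line $j$, the first of the three terms is at most $I(W;Z^{n})$, and the
last is at most $1+P_{e}^{(n)}\log\lceil2^{nR_{j}}\rceil$ by Fano's
inequality. By Definition \ref{d1}, we can choose $n$ and the code so that
these two terms sum to at most $n\epsilon$ in each line. Finally,
$I(W_{1};Y_{1}^{n}|W_{2},Z^{n})\leq I(X^{n};Y_{1}^{n}|W_{2},Z^{n})$ because
$W\rightarrow X^{n}\rightarrow(Y_{1}^{n},Z^{n})$ is a Markov chain.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{shannon} C. E. Shannon, ``Communication theory of secrecy systems,''
\emph{Bell Syst. Tech. J.}, vol.~28, pp.~656--715, 1949.
\bibitem{wyner} A. D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech.
J.}, vol.~54, pp.~1355--1387, 1975.
\bibitem{lh} S. K. Leung-Yan-Cheong and M. E. Hellman, ``The Gaussian
wire-tap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, pp.~451--456,
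1978.
\bibitem{ck} I. Csisz\'ar and J. K\"orner, ``Broadcast channels with
confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24,
pp.~339--348, 1978.
\bibitem{bmk} G. Bagherikaram, A. S. Motahari, and A. K. Khandani, ``Secrecy
rate region of the broadcast channel with an eavesdropper,''
arXiv:0910.3658, 2009.
\bibitem{eu1} E. Ekrem and S. Ulukus, ``Secrecy capacity of a class of
broadcast channels with an eavesdropper,'' arXiv:0812.0319, 2008.
\bibitem{costa} M. H. M. Costa, ``A new entropy power inequality,''
\emph{IEEE Trans. Inf. Theory}, vol.~31, pp.~751--760, 1985.
\bibitem{eu2} E. Ekrem and S. Ulukus, ``The secrecy capacity region of the
Gaussian MIMO multi-receiver wiretap channel,'' arXiv:0903.3096, 2009.
\bibitem{llps} R. Liu, T. Liu, H. V. Poor, and S. Shamai, ``A vector
generalization of Costa's entropy-power inequality with applications,''
arXiv:0903.3024, 2009. See also the correction by T. A. Courtade, G. Han, and
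Y. Wu, arXiv:1704.06164, 2017.
\bibitem{bergmans} P. P. Bergmans, ``A simple converse for broadcast channels
with additive white Gaussian noise,'' \emph{IEEE Trans. Inf. Theory},
vol.~20, pp.~279--280, 1974.
\bibitem{cover} T. M. Cover, ``Broadcast channels,'' \emph{IEEE Trans. Inf.
Theory}, vol.~18, pp.~2--14, 1972.
\bibitem{wo} S. Watanabe and Y. Oohama, ``Secret key agreement from
correlated Gaussian sources by rate limited public communication,''
arXiv:1001.3705, 2010.
\bibitem{stam} A. J. Stam, ``Some inequalities satisfied by the quantities of
information of Fisher and Shannon,'' \emph{Inf. Control}, vol.~2,
pp.~101--112, 1959.
\bibitem{blachman} N. M. Blachman, ``The convolution inequality for entropy
powers,'' \emph{IEEE Trans. Inf. Theory}, vol.~11, pp.~267--271, 1965.
\bibitem{egk} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}.
Cambridge University Press, 2011.
\bibitem{courtade} T. A. Courtade, ``Strengthening the entropy power
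inequality,'' arXiv:1602.03033, 2016.
\end{thebibliography}

\end{document}
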